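\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}

\title{Large solutions of the $1$-Laplace equation with absorption:\\ arbitrary domains and the sharp rate as $p\to1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
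\maketitle

\begin{abstract}
We give necessary and sufficient conditions on a nondecreasing absorption term for the existence, and for the uniqueness, of large solutions of the $1$-Laplace equation in an arbitrary bounded open set. Under the Keller--Osserman condition alone, we prove a locally uniform stability result for the large solutions of the $p$-Laplace equation as $p\to1^+$. In Lipschitz domains we find the optimal rate of convergence, which is $\sqrt{p-1}$ when the absorption term has a locally Lipschitz inverse.
\end{abstract}

\tableofcontents

\section{Introduction}

Keller \cite{Ke} and Osserman \cite{Os} discovered that a strong enough absorption term allows an elliptic equation to have solutions which are finite in a domain and infinite on its boundary. Their theory extends to the $p$-Laplacian (see \cite{DL,Mat}). If $p>1$, $\Omega\subset\R^N$ is bounded and smooth, and $f$ is continuous and increasing with $f(0)=0$, then the problem
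\begin{equation}\label{Pp}
\begin{cases}\Delta_pu=f(u)&\text{in }\Omega,\\ u=+\infty&\text{on }\partial\Omega\end{cases}
\end{equation}
is solvable exactly when
\begin{equation}\label{KO}
\int^{\infty}\Big(\int_0^sf(t)\,dt\Big)^{-1/p}ds<\infty .
\end{equation}

This paper is concerned with the limit problem
\begin{equation}\label{P1}
\begin{cases}\Delta_1u:=\dive\Big(\dfrac{Du}{|Du|}\Big)=f(u)&\text{in }\Omega,\\ u=+\infty&\text{on }\partial\Omega,\end{cases}
\end{equation}
introduced by Moll and Petitta \cite{MP}. Here the boundary condition means that the field $Du/|Du|$ has normal trace $1$. They proved uniqueness in Lipschitz domains for strictly increasing $f$. They proved existence when, in addition, $f^{-1}$ is locally Lipschitz in $(0,\infty)$ and $\Omega$ is convex or satisfies a uniform interior ball condition. Finally, for $\Omega$ of class $C^2$ and $f(s)\ge cs^q$, they showed that a sequence of solutions of \eqref{Pp} converges in $L^1_{\rm loc}(\Omega)$ to the solution of \eqref{P1} as $p\to1^+$. Our purpose is to remove the assumptions on $\Omega$, to find the exact conditions on $f$, and to determine the speed of convergence in the uniform norm.

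As in \cite{MP}, a central role is played by the solution $v_\Omega$ corresponding to $f(s)=s$. In a Lipschitz domain this is a known function: up to sign, it is the variational mean curvature of \cite{BGT,Bar}. It is studied for convex sets in \cite{ACC}. Recently its optimal power concavity in convex sets was found in \cite{GPS}, and its integrability in $C^{1,\alpha}$ domains was studied in \cite{SS}. Its interior regularity belongs to the theory of total variation minimizers \cite{CCN,Mer,Por}. In a general open set the perimeter has to be replaced by its relaxation from the inside, which for instance counts a slit twice (see \cite{Sch} on interior approximation). We are not aware of an earlier rate of convergence for \eqref{Pp} as $p\to1^+$, even in smooth domains.

\medskip
The paper is organized as follows. Section \ref{s2} collects some tools. In Section \ref{s3} we define large solutions in any bounded open set, compare the definition with that of \cite{MP}, and prove that $f(u)$ is uniquely determined. Section \ref{s4} settles existence. Section \ref{s5} contains the stability theorem, and Section \ref{s6} the rates and their optimality. For the rates we compare the solutions of \eqref{Pp} with functions of the distance from a level set of the limit problem. We confine the error to a layer of width $\sqrt{p-1}$, and there we use a Sobolev inequality which we deduce from Serre's compensated integrability \cite{Se1,Se2}.

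\medskip
We shall use the following hypotheses on $f:\R\to\R$.
\begin{itemize}
\item[$(F_1)$] $f$ is nondecreasing.
\item[$(F_2)$] $f$ is nondecreasing and continuous, $f(0)=0$, and \eqref{KO} holds for some $p>1$.
\item[$(F_3)$] $f$ is strictly increasing, satisfies $(F_2)$, and $f^{-1}$ is locally Lipschitz in $(0,\infty)$.
\end{itemize}
Our results are listed below, where $u_p$ denotes any solution of \eqref{Pp}.
\begin{itemize}
\item Let $\Omega$ be any bounded open set. Under $(F_1)$, problem \eqref{P1} is solvable if and only if $v_\Omega\in f(\R)$ a.e., and uniqueness is characterized too (Theorem \ref{exist}). In particular it is solvable in every $\Omega$ if and only if $f$ takes all positive values.
\item Let $\Omega$ be any bounded open set. Under $(F_2)$, $f(u_p)\to v_\Omega$ locally uniformly (Theorem \ref{stab}). In this generality the convergence can be arbitrarily slow (Example \ref{norate}).
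\item Let $\Omega$ be Lipschitz and $K\subset\Omega$ compact. Under $(F_3)$, the solution $u$ of \eqref{P1} satisfies
\[
\|u_p-u\|_{L^\infty(K)}\le C\sqrt{p-1}.
\]
Under $(F_2)$ there is an estimate of order $\sqrt{(p-1)|\log(p-1)|}$ (Theorem \ref{rate}). Both rates are optimal, in every dimension and already in convex domains (Proposition \ref{sharp}).
\end{itemize}

\section{Preliminaries and notation}\label{s2}

Throughout, $N\ge2$ and $\Omega\subset\R^N$ is nonempty, open and bounded. We put $d_\Omega=\dist(\cdot,\R^N\setminus\Omega)$ and
\[
\Omega_\theta=\{x: d_\Omega(x)>\theta\},\qquad \Omega^\theta=\{x:\dist(x,\Omega)<\theta\}.
\]
Level sets are written $[u<t]$, and so on, and $T_k(s)=\max\{-k,\min\{s,k\}\}$.

\subsection{Perimeter and Green's formula}

We write $P(E;D)$ for the perimeter of $E$ in an open set $D$, and $P(E)=P(E;\R^N)$; see \cite{AFP}. Suppose that $\Omega$ is Lipschitz, $z\in L^\infty(\Omega;\R^N)$, $|z|\le1$, $\dive z\in L^1(\Omega)$ and $w\in BV(\Omega)\cap L^\infty(\Omega)$. Anzellotti \cite{Anz} defined a measure $(z,Dw)$ and a normal trace $[z,\nu]$ such that $|(z,Dw)|\le|Dw|$, $|[z,\nu]|\le1$ and
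\begin{equation}\label{green}
\int_\Omega w\dive z+(z,Dw)(\Omega)=\int_{\partial\Omega}[z,\nu]\,w\,d\HH^{N-1}.
\end{equation}

We also need the following standard property of Lipschitz sets.

\begin{lemma}\label{push}
Let $\Omega$ be Lipschitz and $K\subset\Omega$ compact. There is $X\in C_c^\infty(\R^N\setminus K;\R^N)$ such that $\Phi_\theta={\rm id}+\theta X$ maps $\Omega^{3\theta}$ into $\Omega_{6\theta}$ for all small $\theta>0$.
\end{lemma}

\begin{proof}
Gluing the vertical directions of finitely many charts by a partition of unity, we obtain a smooth field $X_0$, supported near $\partial\Omega$, with $X_0\cdot\nu\le-2$ a.e.\ on $\partial\Omega$. In a chart, $\Omega=[\rho>0]$ with $\rho(x)=x_N-\gamma(x')$, and $\rho$ is comparable with the signed distance. By continuity of $X_0$, each boundary point has a neighbourhood in which $X_0(y)\cdot\nabla\rho(x)\ge1$ for all $y$ and a.e.\ $x$. Hence $\rho(y+\tau X_0(y))\ge\rho(y)+\tau$ near that point, for small $\tau>0$. By compactness, a large multiple of $X_0$ has the required property.
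\end{proof}

\subsection{The perimeter relaxed from the inside}

For a measurable $E\subset\Omega$ let
\[
\PP(E)=\inf\Big\{\liminf_{n\to\infty}P(E_n):\ E_n\Subset\Omega,\ |E_n\triangle E|\to0\Big\}.
\]
This functional is lower semicontinuous for convergence in measure, and $\PP\ge P$. If $\Omega$ is Lipschitz, the sets $\Phi_\theta(E)$ show that $\PP(E)=P(E)$.

\begin{lemma}\label{sat}
Let $g=\dive z$ in $\mathcal D'(\Omega)$, where $|z|\le1$, $g\in L^1_{\rm loc}(\Omega)$ and $g^-\in L^1(\Omega)$. Then
\begin{equation}\label{calib}
\int_Eg\le\PP(E)\qquad\text{for every measurable }E\subset\Omega.
\end{equation}
Call $E$ \emph{saturated} if the two sides are equal and finite. If saturated sets $E_n$ converge in measure to $E$, and $g$ is bounded above on $\bigcup_nE_n$, then $E$ is saturated.
\end{lemma}

\begin{proof}
For $F\Subset\Omega$, testing with mollifications of $\chi_F$ gives $\int_Fg\le P(F)$. Then \eqref{calib} follows from Fatou's lemma. For the last assertion, $\PP(E)\le\liminf\PP(E_n)=\int_Eg$ by dominated convergence.
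\end{proof}

\subsection{Two inequalities}

The first one is Stampacchia's iteration lemma \cite[Lemme 4.1]{St}.

\begin{lemma}\label{iter}
Let $y:[0,\infty)\to[0,\infty)$ be nonincreasing, and assume that $\tau\,y(s+\tau)\le A\,y(s)^{1+1/N}$ for all $s\ge0$ and $\tau>0$. Then $y(2^{N+1}A\,y(0)^{1/N})=0$.
\end{lemma}

The second one is due to Serre \cite{Se1,Se2}.

\begin{theorem}\label{serre}
Let $S$ be a bounded, compactly supported field of symmetric positive semidefinite matrices on $\R^N$, whose row-wise divergence $\Div S$ is a finite measure. Then
\[
\big\|(\det S)^{1/N}\big\|_{L^{N/(N-1)}(\R^N)}\le C_N\,|\Div S|(\R^N).
\]
\end{theorem}

\section{Definition and uniqueness in arbitrary open sets}\label{s3}

In this section and the next, $f$ satisfies $(F_1)$.

\begin{definition}\label{def}
A measurable $u:\Omega\to\R$ is a \emph{large solution} of \eqref{P1} if $f(u)\in L^1_{\rm loc}(\Omega)$, $f(u)^-\in L^1(\Omega)$, there is a field $z$ with $|z|\le1$ and $\dive z=f(u)$ in $\mathcal D'(\Omega)$, and
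\begin{equation}\label{bc}
\PP([u<t])=\int_{[u<t]}f(u)\qquad\text{for every }t\in\R.
\end{equation}
\end{definition}

Condition \eqref{bc} says that $z$ is the outer normal along the whole boundary of each sublevel set, including the part on $\partial\Omega$. It makes sense without traces. When traces are available, it reduces to the conditions in \cite[Definition 3.2]{MP}.

\begin{proposition}\label{equiv}
Let $\Omega$ be Lipschitz. Then $u$ is a large solution if and only if $T_k(u)\in BV(\Omega)$ for all $k>0$ and there is $z$ with $|z|\le1$ such that
\[
\dive z=f(u)\in L^1(\Omega),\qquad (z,DT_k(u))=|DT_k(u)|\quad\text{for all }k>0,\qquad [z,\nu]=1 .
\]
\end{proposition}

\begin{proof}
Recall that $\PP=P$. Let $u$ be a large solution. By \eqref{calib}, $f(u)\in L^1(\Omega)$. Letting $t\to\infty$ in \eqref{bc} gives $P(\Omega)\le\int_\Omega f(u)=\int_{\partial\Omega}[z,\nu]$, so $[z,\nu]=1$. Thus in both implications we may assume that $f(u)\in L^1(\Omega)$ and $[z,\nu]=1$.

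Put $w=k-T_k(u)=\int_{-k}^k\chi_{[u<t]}\,dt$. By the coarea formula, \eqref{bc} implies $w\in BV(\Omega)$. Whenever $w\in BV(\Omega)$, the coarea formula and \eqref{green} give
\[
\int_{-k}^k\Big(P([u<t])-\int_{[u<t]}f(u)\Big)dt=|DT_k(u)|(\Omega)-(z,DT_k(u))(\Omega).
\]
The integrand on the left and the measure on the right are nonnegative. Hence the identities $(z,DT_k(u))=|DT_k(u)|$ are equivalent to \eqref{bc} for a.e.\ $t$. By Lemma \ref{sat}, this is the same as \eqref{bc} for every $t$.
\end{proof}

\begin{remark}
In \cite{MP} it is also required that $u\in L^1(\Omega)$. In a Lipschitz set this is automatic if $f(0)=0$ and $\liminf_{s\to\infty}f(s)/s>0$. For slowly growing $f$ it has to be dropped, even in convex domains; see Example \ref{cone}.
\end{remark}

\begin{theorem}\label{uniq}
Let $u_1,u_2$ be large solutions in $\Omega$ for nondecreasing absorption terms $f_1,f_2$. Then $f_1(u_1)=f_2(u_2)$ a.e.
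\end{theorem}

\begin{proof}
Let $g_i=f_i(u_i)$, $\lambda\in\R$ and $E=[g_1<\lambda]$. The set $E$ is a monotone limit of sets $[u_1<t_n]$ on whose union $g_1$ is bounded above, so it is saturated for $g_1$. By \eqref{calib} for $g_2$,
\[
\int_\Omega(\lambda-g_1)^+=\lambda|E|-\PP(E)\le\int_E(\lambda-g_2)\le\int_\Omega(\lambda-g_2)^+ .
\]
By symmetry these are equalities. Hence $g_2\le\lambda$ a.e.\ in $[g_1<\lambda]$. Letting $\lambda$ range over $\mathbb Q$ we get $g_2\le g_1$, and in the same way $g_1\le g_2$.
\end{proof}

\section{Existence for a general absorption term}\label{s4}

\subsection{The case of linear absorption}

Let $h(\Omega)=\inf\{P(F)/|F|:F\Subset\Omega,\ |F|>0\}>0$ be the Cheeger constant.

\begin{theorem}\label{profile}
For $f(s)=s$, problem \eqref{P1} has a unique large solution $v_\Omega$. Moreover:
\begin{itemize}
\item[(a)] $v_{\Omega'}\le v_\Omega$ in $\Omega$ if $\Omega\subset\Omega'$, and $v_{\omega_n}\downarrow v_\Omega$ for every increasing exhaustion of $\Omega$ by smooth open sets $\omega_n\Subset\Omega$;
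\item[(b)] $h(\Omega)\le v_\Omega\le N/d_\Omega$, and $[v_\Omega=h(\Omega)]$ has positive measure;
\item[(c)] if $\Omega$ is Lipschitz, then $[v_\Omega<\lambda]$ and $[v_\Omega\le\lambda]$ minimize $P(F)-\lambda|F|$ among the sets $F\subset\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{uniq}. By \cite[Theorems 3.1 and 4.2]{MP} and Proposition \ref{equiv}, a smooth bounded open set $\omega$ has a bounded large solution $v_\omega$, and $v_{\omega'}\le v_\omega$ in $\omega$ if $\omega\subset\omega'$ are smooth. Also $v_{B_r}=N/r$.

Let $\omega_n$ be an exhaustion, and extend $v_n=v_{\omega_n}$ by $+\infty$. Then $v_n$ decreases to a function $v$, and comparison with balls gives $0\le v\le N/d_\Omega$. A weak$^*$ limit $z$ of the associated fields satisfies $|z|\le1$ and $\dive z=v$. The sets $E_n=[v_n<\lambda]\Subset\Omega$ increase to $E=[v<\lambda]$, and
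\[
P(E_n)=\int_{E_n}v_n\longrightarrow\int_Ev .
\]
With \eqref{calib}, this proves \eqref{bc}. Existence and (a) follow.

If $|E|>0$, then $h(\Omega)|E|\le\PP(E)<\lambda|E|$. So $\lambda>h(\Omega)$, and $|E|\ge c_N\lambda^{-N}$ by the isoperimetric inequality. Conversely, if $\lambda>h(\Omega)$, some $F\Subset\Omega$ has $\int_Fv\le P(F)<\lambda|F|$, so $|E|>0$. Letting $\lambda\downarrow h(\Omega)$ we obtain (b). Finally,
$\PP(F)-\lambda|F|\ge\int_F(v-\lambda)\ge-\int_\Omega(\lambda-v)^+$,
with equality for the two saturated sets in (c).
\end{proof}

\subsection{The general case}

\begin{theorem}\label{exist}
Let $\Omega$ be any bounded open set and assume $(F_1)$. Then \eqref{P1} has a large solution if and only if
\begin{equation}\label{range}
v_\Omega(x)\in f(\R)\quad\text{for a.e. }x\in\Omega.
\end{equation}
Every large solution satisfies $f(u)=v_\Omega$. Under \eqref{range}, the solution is unique if and only if $f^{-1}(\{\lambda\})$ is a single point for each $\lambda$ such that $|[v_\Omega=\lambda]|>0$.
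\end{theorem}

\begin{proof}
Theorem \ref{uniq} gives $f(u)=v_\Omega$, hence \eqref{range}. Conversely, assume \eqref{range}. Let $g:f(\R)\to\R$ be any right inverse of $f$, which is necessarily increasing, and put $u=g(v_\Omega)$. Up to a null set, $[u<t]$ is empty or has one of the forms $[v_\Omega<\lambda]$, $[v_\Omega\le\lambda]$ with $\lambda\le f(t)$. These sets are saturated, so $u$ is a large solution.

There are at most countably many $\lambda$ for which $f^{-1}(\{\lambda\})$ has more than one point. If $[v_\Omega=\lambda]$ is null for all of them, the identity $f(u)=v_\Omega$ determines $u$. Otherwise different choices of $g$ give different solutions.
\end{proof}

From $v_{B_r}=N/r$ and Theorem \ref{profile}(b) we obtain the exact counterpart of \eqref{KO} for $p=1$.

\begin{corollary}
Assume $(F_1)$. Problem \eqref{P1} is solvable in every bounded open set if and only if $(0,\infty)\subset f(\R)$. If $f$ is continuous and unbounded above, it is solvable in a given $\Omega$ if and only if $h(\Omega)\in f(\R)$.
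\end{corollary}

\begin{example}\label{cone}
For $0\le\rho<1$ let $E_\rho=\bigcup_{\rho<r\le1}B_r(2re_N)$. Then $\Omega=E_0$ is the interior of the convex hull of a ball and the origin. Let
\[
\rho(x)=\tfrac13\Big(2x_N+\sqrt{4x_N^2-3|x|^2}\Big),\qquad V(x)=\frac{N-1}{\rho(x)} .
\]
Thus $\rho(x)$ is the larger root of $|x-2\rho e_N|=\rho$, and $E_\rho=\{x\in\Omega:\rho(x)>\rho\}$. In $\Omega$ the function $V$ is smooth and $\nabla V\ne0$. Its level sets are spherical caps of radius $(N-1)/V$ tangent to the conical surface. Therefore $\Delta_1V=V$.

A bounded convex $C^{1,1}$ set $E$ carries a field with $|z|\le1$, $\dive z=P(E)/|E|$ and $[z,\nu]=1$, provided the sum of its principal curvatures is at most $P(E)/|E|$ \cite[Theorem 9]{ACC}. For $E_\rho$ the maximum of this sum is $(N-1)/\rho$. The ratio $P(E_\rho)/|E_\rho|$ is continuous and bounded, and tends to $N$ as $\rho\to1$. So there is $\rho_0\in(0,1)$ with
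\[
\lambda_0:=(N-1)/\rho_0=P(E_{\rho_0})/|E_{\rho_0}|.
\]
Extend the field of $E_{\rho_0}$ by $\nabla V/|\nabla V|$. The normal traces agree on the common cap, and the resulting field has normal trace $1$ on $\partial E_\rho$ for every $0<\rho\le\rho_0$. Hence
\[
v_\Omega=\max\{V,\lambda_0\}.
\]
In particular $v_\Omega\ge(N-1)/|x|$. If $f(s)=\log(1+s)$ for $s\ge0$, the large solution $e^{v_\Omega}-1$ is therefore not integrable.
\end{example}

\section{The limit as \texorpdfstring{$p\to1^+$}{p tends to 1}}\label{s5}

From now on $f$ satisfies $(F_2)$, and
\[
\eps=p-1
\]
is small. Constants $C,c>0$ do not depend on $p$ unless $p$ is explicitly fixed. If \eqref{KO} holds for $p=1+q$, then the integrand, being monotone, is $o(1/s)$. Hence there is $s_0$ such that
\begin{equation}\label{growth}
f(s)\ge s^q\qquad\text{for }s\ge s_0.
\end{equation}

\begin{definition}
A \emph{solution of \eqref{Pp}} is a nonnegative weak solution $u_p\in W^{1,p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ of the equation such that $(k-u_p)^+\in W^{1,p}_0(\Omega)$ for all $k>0$.
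\end{definition}

This is the boundary condition used in \cite{MP}. It holds for every solution of the equation which tends to $+\infty$ at $\partial\Omega$. Solutions are of class $C^{1}$ \cite{Tol}. The solutions with constant Dirichlet datum $n$ increase with $n$, and by the barrier and the energy bound in Lemma \ref{apriori} their limit solves \eqref{Pp}, in any $\Omega$. By comparison it is the minimal solution. If $\Omega$ is Lipschitz, these approximations are continuous up to the boundary, so every solution of \eqref{Pp} tends to $+\infty$ at $\partial\Omega$. We do not need uniqueness for \eqref{Pp}.

\begin{theorem}\label{stab}
Let $\Omega$ be any bounded open set, assume $(F_2)$, and let $u_p$ be any solutions of \eqref{Pp}. Then $f(u_p)\to v_\Omega$ locally uniformly in $\Omega$ as $p\to1^+$. If $f$ is strictly increasing, $u_p$ converges locally uniformly to the unique large solution of \eqref{P1}.
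\end{theorem}

The proof occupies the rest of the section.

\subsection{A priori estimates}

\begin{lemma}\label{apriori}
Let $\alpha=2/q$. For small $\eps$, every solution of \eqref{Pp} satisfies
\begin{gather}
u_p\le Cr^{-\alpha}\quad\text{in }\Omega_r,\qquad \eps\le r\le1,\label{sup}\\
\int_\Omega|\nabla(k-u_p)^+|^p=\int_\Omega f(u_p)(k-u_p)^+\le kf(k)|\Omega|,\qquad k>0.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
In a ball $B_r(x_0)\Subset\Omega$ put $y=1-(|x-x_0|/r)^{p'}$ and $W=Ay^{-\alpha}$, where $p'=p/\eps$. If $(\alpha+1)\eps\le1$, then
\[
\Delta_pW=\frac1r\Big(\frac{A\alpha p'}r\Big)^{\eps}y^{-(\alpha+1)\eps}\Big(N+(\alpha+1)p\,\frac{1-y}{y}\Big)\le\frac{N+2\alpha+2}r\Big(\frac{A\alpha p'}r\Big)^{\eps}y^{-2}.
\]
Since $W^q=A^qy^{-2}$, \eqref{growth} shows that $W$ is a supersolution for large $A$, when $r$ and $\eps<q$ are fixed. For $\eps\le r\le1$ we may take $A=Cr^{-\alpha}$, because then $(A\alpha p'/r)^\eps\to1$ uniformly in $r$. Comparison gives \eqref{sup}.

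For \eqref{energy}, let $w=(k-u_p)^+$ and test the equation with $\min\{w,\varphi_n\}$, where $0\le\varphi_n\in C_c^\infty(\Omega)$ and $\varphi_n\to w$ in $W^{1,p}(\Omega)$.
\end{proof}

The next lemma turns estimates in measure into pointwise ones, uniformly in $p$.

\begin{lemma}\label{DG}
Let $1<p\le2$ and $0<r\le1\le M$. If $U\in C^1(\overline{B_r(x_0)})$, $U\le M$ and $\Delta_pU\ge-M$, then
\[
U(x_0)\le C_N(M/r)^2\,\big|B_r(x_0)\cap[U>0]\big|^{1/N}.
\]
\end{lemma}

\begin{proof}
Put $L=M/r$ and $a=|\nabla U|$. For $s\ge0$ let $\xi=(U-L|x-x_0|-s)^+$ and $A_s=[\xi>0]$. Testing with $\xi$ gives $\int_{A_s}a^\eps(a-L)\le M^2|A_s|$. Since $a^\eps(a-L)\ge a-L-L^p$ and $|\nabla\xi|\le a+L$, we get $\int|\nabla\xi|\le4L^2|A_s|$. By the Sobolev inequality, $\tau|A_{s+\tau}|\le C_NL^2|A_s|^{1+1/N}$. Now apply Lemma \ref{iter}.
\end{proof}

\subsection{Identification of the limit}

\begin{proposition}\label{aeconv}
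Every sequence $p\to1^+$ has a subsequence along which $u_p$ converges a.e.\ to a large solution of \eqref{P1}. In particular $f(u_p)\to v_\Omega$ in $L^1_{\rm loc}(\Omega)$.
\end{proposition}

\begin{proof}
By \eqref{energy} and the inequality $a\le a^p+\eps$, the functions $(k-u_p)^+$ are bounded in $W^{1,1}_0(\Omega)$ for each $k$. By \eqref{sup}, along a subsequence $u_p\to u$ a.e., with $u\ge0$ locally bounded. On a compact set $K\subset\Omega$, the fields $z_p=|\nabla u_p|^{p-2}\nabla u_p$ satisfy $\int_K|z_p|^{p'}\le C_K$. Hence $\limsup\|z_p\|_{L^m(K)}\le|K|^{1/m}$ for every $m<\infty$. A weak limit $z$ of $z_p$ therefore satisfies $|z|\le1$ and $\dive z=f(u)$.

Fix $k$, and choose $\varphi_p\in C_c^\infty(\Omega)$ within $\eps$ of $(k-u_p)^+$ in $W^{1,1}(\Omega)$. For a.e.\ $t\in(0,k)$, the sets $[\varphi_p>k-t]\Subset\Omega$ converge in measure to $[u<t]$. Fatou's lemma, the coarea formula and \eqref{energy} give
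\[
\int_0^k\PP([u<t])\,dt\le\liminf\int_\Omega|\nabla\varphi_p|\le\int_\Omega f(u)(k-u)^+=\int_0^k\int_{[u<t]}f(u)\,dx\,dt .
\]
By Lemma \ref{sat}, \eqref{bc} holds for a.e.\ $t$, and then for all $t$. The last assertion follows from Theorem \ref{exist}.
\end{proof}

\subsection{Deformations of the domain and uniform convergence}

The following lemma controls the dependence of $v_\Omega(x)$ on both $x$ and $\Omega$. Its proof combines two classical devices: perturbation by balls of variable radius, as in \cite{Kor,Caf}, and an inward shift, as in \cite{Son}.

\begin{lemma}\label{shift}
Let $\omega$ be smooth and bounded, $\Phi\in C^2(\overline\omega;\R^N)$ and $0<r\in C^2(\overline\omega)$. Assume that $\overline{B_{2r(y)}(\Phi(y))}\subset\Omega$ for all $y\in\overline\omega$. Put $j=|D\Phi-I|+2|\nabla r|$, and assume that
\[
j+j^2/r+|D^2\Phi|+|D^2r|\le\eta
\]
for a constant $\eta\le1/2$. Then, for a.e.\ $(y,b)\in\omega\times B_1$,
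\[
v_\Omega(\Phi(y)+r(y)b)\le(1-\eta)^{-3}v_\omega(y)+128N\eta .
\]
\end{lemma}

\begin{proof}
Let $U$ and $W$ solve \eqref{Pp} with $f(s)=s$ in $\Omega$ and $\omega$ respectively. By \eqref{sup}, $U<L$ on all the balls in the statement, with $L$ independent of $p$. Put $\kappa=(1-\eta)^{-3}$, $\psi(\tau)=L((\tau-1)^+)^{2p'}$ and
\[
\Xi(y,b)=U(\Phi(y)+r(y)b)-\kappa W(y)-\psi(|b|),\qquad y\in\omega,\ |b|\le2 .
\]
By Proposition \ref{aeconv} it suffices to show that $\Xi\le128N\eta$ for small $\eps$. Since $W$ blows up at $\partial\omega$, $\Xi$ has a maximum point $(y,b)$. Let $x=\Phi(y)+r(y)b$. We may assume that the maximum is positive, so that $|b|<2$ and $U(x)>0$.

Suppose that $|b|\le1$. Varying $b$ alone, we get $U(x')\le U(x)+O(|x'-x|^{2p'})$ as $x'\to x$. Choose $c_p>0$ with $N(c_pp')^\eps=U(x)/2$. For small $\tau$, the function $U(x)+c_p|x'-x|^{p'}-c_p\tau^{p'}/2$ lies above $U$ on $\partial B_\tau(x)$. Its $p$-Laplacian is $U(x)/2\le\Delta_pU$ in $B_\tau(x)$. So it lies above $U$ at $x$, which is false. Hence $1<|b|<2$.

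Let $e_0=b/|b|$ and $J=D\Phi(y)+b\otimes\nabla r(y)$, so that $|J-I|\le j$. The first order conditions read
\[
\nabla U(x)=ae_0,\qquad \kappa\nabla W(y)=as\,n,\qquad\text{where }a=\frac{\psi'(|b|)}{r(y)},\quad s=|J^Te_0|,\quad n=\frac{J^Te_0}{s}.
\]
Here $s\ge1-\eta$ and $0<a\le Cp'$, so $a^\eps\le2$ for small $\eps$. As the gradients do not vanish, $U$ and $W$ are $C^2$ near $x$ and $y$.

Let $R$ be the rotation in the plane of $n$ and $e_0$ with $Rn=e_0$. Then $|R-I|=|n-e_0|\le2j$ and $|sR-J|\le4j$. For a unit vector $e$, the vector $\zeta=(sR-J)e/r(y)$ is orthogonal to $e_0$. Let $b(\tau)$ run along a great circle of $\partial B_{|b|}$, starting from $b$ with velocity $\zeta$, and put $x(\tau)=\Phi(y+\tau e)+r(y+\tau e)b(\tau)$. Then $x'(0)=sRe$ and
\[
e_0\cdot x''(0)=e_0\cdot D^2\Phi[e,e]+|b|\,D^2r[e,e]-r|\zeta|^2/|b|\ge-16\eta .
\]
The second order condition along this curve is therefore
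\[
s^2D^2U(x)[Re,Re]\le\kappa D^2W(y)[e,e]+16\eta a .
\]
Sum this over an orthonormal basis of $n^\perp$, and add $\eps$ times the inequality for $e=n$. The result is
\[
s^2a^{1-\eps}\Delta_pU(x)\le(sa)^{1-\eps}\Delta_p(\kappa W)(y)+16N\eta a .
\]
By the equations, $U(x)\le s^{-p}\kappa^\eps W(y)+16N\eta s^{-2}a^\eps$. For $\eps\le1/2$ the right side is at most $\kappa W(y)+128N\eta$.
\end{proof}

A first consequence is the interior gradient bound. It can also be deduced from the theorem of Porretta \cite[Theorem 1.1]{Por}.

\begin{corollary}\label{lip}
The function $v_\Omega$ is locally Lipschitz, and $|\nabla v_\Omega|\le C_N/d_\Omega^2$.
\end{corollary}

\begin{proof}
By scaling, it is enough to bound $|\nabla v_\Omega|$ in $B_1$ when $B_4\subset\Omega$. Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ in $B_1$. Let $\omega$ be smooth with $B_3\subset\omega\Subset\Omega$, and take $\Phi={\rm id}$ and $r=\theta\zeta^2+\tau$. For $\theta\le c_N$ and small $\tau>0$, Lemma \ref{shift} applies with $\eta=C_N\theta$. Since $v_\omega\le N/2$ in $B_1$, it gives $v_\Omega(x)\le v_\omega(y)+C_N\theta$ for a.e.\ $x,y\in B_1$ with $|x-y|<\theta$. Let $\omega\uparrow\Omega$.
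\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Since $v_\Omega$ is continuous, it suffices to show that $f(u_p(x_p))\to v_\Omega(x_0)$ whenever $x_p\to x_0\in\Omega$. Given $0<\eta<h(\Omega)$, choose $t_\pm$ with $f(t_\pm)=v_\Omega(x_0)\pm\eta$. Choose a ball $B\Subset\Omega$ centred at $x_0$ in which $|v_\Omega-v_\Omega(x_0)|<\eta/2$. By Proposition \ref{aeconv}, the measures of $B\cap[u_p>t_+]$ and $B\cap[u_p<t_-]$ tend to zero. By \eqref{sup}, Lemma \ref{DG} applies to $u_p-t_+$ and $t_--u_p$ around $x_p$, with fixed $r$ and $M$. It gives $t_--o(1)\le u_p(x_p)\le t_++o(1)$. Since $f$ is continuous and $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{The rate of convergence}\label{s6}

We put
\[
\delta=\sqrt\eps,\qquad\delta_1=\sqrt{\eps|\log\eps|}.
\]

\begin{theorem}\label{rate}
Let $\Omega$ be Lipschitz and $K\subset\Omega$ compact. There is $C=C(\Omega,K,f)$ such that the following holds for $p$ close to $1$ and every solution $u_p$ of \eqref{Pp}.
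\begin{itemize}
\item[(a)] Under $(F_3)$, $\|u_p-f^{-1}(v_\Omega)\|_{L^\infty(K)}\le C\delta$.
\item[(b)] Under $(F_2)$, $f(u_p-C\delta)-C\delta_1\le v_\Omega\le f(u_p+C\delta)+C\delta_1$ in $K$. In particular, if $f$ is locally Lipschitz, then $\|f(u_p)-v_\Omega\|_{L^\infty(K)}\le C\delta_1$.
\end{itemize}
\end{theorem}

\subsection{The distance from a level set}

Let $\theta>\delta$ be a small number, to be chosen later. Fix smooth open sets $\omega_\pm$ with
\[
\Omega_{3\theta}\subset\omega_-\subset\Omega_{2\theta},\qquad \Omega^{2\theta}\subset\omega_+\Subset\Omega^{3\theta}.
\]
Apply Lemma \ref{shift} with $\omega_+,\omega_-$ in place of $\omega,\Omega$, with $\Phi=\Phi_\theta$ from Lemma \ref{push}, and with $r\equiv\theta$. We may take $\eta=C\theta$, and $\Phi_\theta$ is the identity on $K$. Thus
\begin{equation}\label{dom}
v_{\omega_+}\le v_\Omega\le v_{\omega_-}\le v_{\omega_+}+C\theta\qquad\text{in }K.
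\end{equation}

In the next three lemmas $\lambda>0$ stays in a bounded set, and $(E,\mu)$ is either of the pairs
\begin{equation}\label{pairs}
E=[v_{\omega_-}<\lambda],\quad\mu=\lambda;\qquad\qquad E=[v_{\omega_+}>\lambda],\quad\mu=-\lambda .
\end{equation}
The set $E$ is open, and we assume it is nonempty. We put
\[
d=\dist(\cdot,E),\qquad G=\overline E,\qquad\Lambda=\Omega\cap[0<d<\delta].
\]
For a Lipschitz function $\phi$ with compact support in $\Omega^\theta\cap[d<\theta]$, let
\[
\LL(\phi)=\int_G|\nabla\phi|+\int_{[d>0]}\nabla d\cdot\nabla\phi+\mu\int\phi .
\]

\begin{lemma}\label{distance}
The distribution $\sigma=\mu-\Delta d$ is a nonnegative measure in $\Omega^\theta\cap[0<d<\theta]$, and
\begin{equation}\label{Lphi}
\LL(\phi)\ge\int_{[d>0]}\phi\,d\sigma\qquad\text{whenever }\phi\ge0 .
\end{equation}
Moreover $|\Lambda|\le C\delta$.
\end{lemma}

\begin{proof}
Write $D=\Omega^\theta$ and $E_y=E+y$, with $|y|<\theta$. We first claim that
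\[
P(E_y;D)-P(E_y\setminus A;D)\le\mu|A|\qquad\text{if }A\subset E_y,\ A\Subset D.
\]
For the first pair in \eqref{pairs} this follows directly from Theorem \ref{profile}(c). For the second, $D\subset\omega_++y$, so in $D$ the set $E_y$ is the complement of the minimizer $[v_{\omega_+}\le\lambda]+y$. We compare this minimizer with its union with $A$.

By submodularity of the perimeter, it follows that
\[
P(F\cup E_y;D)\le P(F;D)+\mu|E_y\setminus F|\qquad\text{whenever }E_y\setminus F\Subset D.
\]
For $0<r<\theta$, the set $[d<r]$ is the union of the sets $E_y$ with $y\in B_r\cap\mathbb Q^N$. Let $\phi\ge0$ and $\tau>0$, and add these sets one at a time to $F_r=[d+\tau\phi<r]$. By lower semicontinuity,
\[
P([d<r];D)\le P(F_r;D)+\mu\,\big|[d<r]\setminus F_r\big| .
\]
For small $\tau$, integration over $r\in(0,\theta)$ gives $\int\big(|\nabla(d+\tau\phi)|-|\nabla d|+\mu\tau\phi\big)\ge0$. Now $\nabla d=0$ a.e.\ in $G$ and $|\nabla d|=1$ a.e.\ elsewhere. Dividing by $\tau$ and letting $\tau\to0$, we get $\LL(\phi)\ge0$. In particular $\sigma\ge0$.

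If $0\le\zeta\le1$ is Lipschitz and vanishes near $0$, then
\[
\LL(\phi)=\LL\big((1-\zeta(d))\phi\big)+\int\zeta(d)\phi\,d\sigma\ge\int\zeta(d)\phi\,d\sigma .
\]
Letting $\zeta\uparrow1$ on $(0,\infty)$ we obtain \eqref{Lphi}.

Finally take $\phi=\chi\,(1-d/\delta)^+$, with $\chi=(1-2\dist(\cdot,\Omega)/\theta)^+$. This gives $|\Lambda|/\delta\le\int|\nabla\chi|+|\mu|\int\chi$, which is bounded because $\Omega$ is Lipschitz.
\end{proof}

The usual Sobolev inequality is not accurate enough in the thin layer $\Lambda$. We need one in which the normal derivative has the small weight $\delta$. We write $\nabla_T\xi=\nabla\xi-(\nabla d\cdot\nabla\xi)\nabla d$.

\begin{lemma}\label{sobolev}
If $\xi\ge0$ is Lipschitz with compact support in $\Omega$, then
\[
\delta^{1/N}\|\xi\|_{L^{N/(N-1)}(\Lambda)}\le C\int_\Lambda\big(|\nabla_T\xi|+\delta|\nabla\xi|+\xi\big)+C\int_\Lambda\xi\,d\sigma .
\]
\end{lemma}

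\begin{proof}
In $\Lambda$ we have $|\Delta d|\le\sigma+|\mu|\,dx$ as measures. The mollifications $d_n$ of $d$ satisfy
\[
\Div\big(\nabla d_n\otimes\nabla d_n-\tfrac12|\nabla d_n|^2I\big)=\Delta d_n\nabla d_n,\qquad|\nabla d_n|\le1 .
\]
Since $|\nabla d|=1$ a.e.\ in $\Lambda$, in the limit we get $|\Div(\nabla d\otimes\nabla d)|\le|\Delta d|$ there.

Let $\zeta\in C_c^\infty(0,\delta)$ rise monotonically from $0$ to $1$ and then fall monotonically to $0$. We apply Theorem \ref{serre} to
\[
S=\xi\,\zeta(d)\,\big(I-(1-\delta)\nabla d\otimes\nabla d\big),\qquad\det S=\delta\,(\xi\zeta(d))^N .
\]
It yields
\[
\delta^{1/N}\|\xi\zeta(d)\|_{L^{N/(N-1)}}\le C\int_\Lambda\big(|\nabla_T\xi|+\delta|\nabla\xi|+\delta\xi|\zeta'(d)|\big)+C\int_\Lambda\xi\,|\Delta d| .
\]
To estimate the term with $\zeta'$, define $\gamma$ by $\gamma(0)=0$ and $\gamma'=|\zeta'|-\frac4\delta\chi_{(\delta/4,3\delta/4)}$. Then $|\gamma|\le2$, and $\gamma$ has compact support in $(0,\delta)$. Testing $\Delta d$ with $\xi\gamma(d)$, we find
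\[
\int_\Lambda\xi|\zeta'(d)|\le\frac4\delta\int_\Lambda\xi+2\int_\Lambda|\nabla\xi|+2\int_\Lambda\xi\,|\Delta d| .
\]
We insert this above and let $\zeta\uparrow1$.
\end{proof}

\subsection{Comparison in measure and proof of the rates}

Let $M=C\eps^{-\alpha}$ be the bound \eqref{sup} for $r=\eps$. Let $\beta:[0,\infty)\to[0,1]$ be continuous and nondecreasing. We assume that
\begin{equation}\label{width}
\theta>\delta+\int_0^M\frac{d\tau}{\Theta(\tau)},\qquad\text{where }\ \Theta(\tau)=1+\frac1{2\eps}\int_0^\tau\beta .
\end{equation}

\begin{lemma}\label{key}
Let $U\in C^1(\Omega)$ have a continuous weak $p$-Laplacian. Assume that the set $[U>0]\cap[d<\theta]$ is relatively compact in $\Omega$, and that in this set
\[
U\le M,\qquad\Delta_pU\ge\mu+3\delta+\beta(U).
\]
Then, for small $\eps$, $\ \big|E\cap[U>C\delta]\big|\le C\eps^{2N}$.
\end{lemma}

\begin{proof}
\emph{The test functions.} Let $\psi=0$ on $[0,\delta]$, and let $\psi'=\Theta(\psi)$ on $(\delta,\infty)$. Put $m=\Theta(\psi)^\eps$, so that $m=1$ on $[0,\delta]$. For $s\ge0$ define
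\[
\xi=(U-\psi(d)-s)^+\quad\text{in }\Omega\cap[d<\theta],\qquad \xi=0\quad\text{elsewhere},\qquad A_s=[\xi>0].
\]
By \eqref{width}, $\psi(\theta)>M$. So $\xi$ is Lipschitz, with compact support in $\Omega\cap[d<\theta]$. Next put
\[
\Gamma(\tau)=\int_0^\tau\log^+\frac{\delta}{t+\delta\eps^{2N}}\,dt,\qquad
\phi=m(d)\,\xi-\eps\Big(1-\frac d\delta\Big)^+\Gamma(\xi).
\]
The role of $\Gamma$ is to move the error caused by small values of $|\nabla U|$ from $G$ to $\Lambda$. We have $0\le\Gamma\le\delta$ and $0\le\Gamma'\le2N|\log\eps|$. In $A_s$ we also have $\psi(d)<M$, so $1\le m(d)\le(1+M/\eps)^\eps$. Therefore $|\phi-\xi|\le C\eps|\log\eps|\,\xi$. For small $\eps$ it follows that, in $A_s$,
\begin{equation}\label{zero}
\eps\Gamma'\le\tfrac12,\qquad m(d)\le2,\qquad\phi\ge\tfrac12\xi,\qquad\xi\Delta_pU-\mu\phi\ge(2\delta+\beta(U))\xi .
\end{equation}

\emph{The energy inequality.} Let
\[
I=|\nabla U|^{p-2}\nabla U\cdot\nabla\xi-\chi_G|\nabla\phi|-\chi_{[d>0]}\nabla d\cdot\nabla\phi+\xi\Delta_pU-\mu\phi .
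\]
Integration by parts and \eqref{Lphi} give
\begin{equation}\label{I}
\int_{A_s}I=-\LL(\phi)\le-\frac12\int_\Lambda\xi\,d\sigma .
\end{equation}
We bound $I$ from below, almost everywhere, in three parts of $A_s$. We write $a=|\nabla U|$ and use $a^p-a\ge\eps a\log a\ge\eps(a-1)$.

In $G$ we have $\nabla\xi=\nabla U$ and $|\nabla\phi|=(1-\eps\Gamma'(\xi))a$. With $L=\xi/\delta+\eps^{2N}$,
\[
I\ge\eps a\log(a/L)+2\delta\xi\ge-\eps L+2\delta\xi=\delta\xi-\eps^{2N+1}.
\]

In $\Lambda$ we again have $\nabla\xi=\nabla U$. Moreover $\nabla d\cdot\nabla\phi=b\,\nabla d\cdot\nabla\xi+\delta\Gamma(\xi)$ for some $b\in[\frac12,1]$. Also $a-\nabla d\cdot\nabla\xi\ge|\nabla_T\xi|^2/(2a)$, the quotient being $0$ if $a=0$. Hence
\[
I\ge a^p-a+\frac{|\nabla_T\xi|^2}{4a}-\eps+2\delta\xi\ge\frac\delta2\big(|\nabla_T\xi|+\delta|\nabla\xi|+\xi\big)-2\eps .
\]

In $[d>\delta]$ let $w=\psi(d)$. Then $m(d)\nabla d=|\nabla w|^{p-2}\nabla w$ and $m'(d)=m(d)\beta(w)/2\le\beta(U)$. Hence
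\[
I\ge\big(|\nabla U|^{p-2}\nabla U-|\nabla w|^{p-2}\nabla w\big)\cdot\nabla(U-w)+(\beta(U)-m'(d))\xi\ge0 .
\]

Inserting these bounds in \eqref{I}, we obtain
\begin{equation}\label{cacc}
\delta\int_G\xi+\delta\int_\Lambda\big(|\nabla_T\xi|+\delta|\nabla\xi|+\xi\big)+\int_\Lambda\xi\,d\sigma\le C\eps\big(|A_s\cap\Lambda|+\eps^{2N}\big).
\end{equation}

\emph{The iteration.} By H\"older's inequality, Lemma \ref{sobolev} and \eqref{cacc},
\[
\tau|A_{s+\tau}\cap\Lambda|\le\int_\Lambda\xi\le C\delta^{1-1/N}|A_s\cap\Lambda|^{1/N}\big(|A_s\cap\Lambda|+\eps^{2N}\big).
\]
Put $y(s)=|A_s\cap\Lambda|/\delta$ if $|A_s\cap\Lambda|>\eps^{2N}$, and $y(s)=0$ otherwise. Then $\tau y(s+\tau)\le C\delta\,y(s)^{1+1/N}$, and $y(0)\le C$ by Lemma \ref{distance}. Lemma \ref{iter} provides $s\le C\delta$ with $y(s)=0$. For this $s$, the first term of \eqref{cacc} gives $\delta^2|G\cap[U>s+\delta]|\le C\eps^{2N+1}$.
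\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
The set $J=\{t:h(\Omega)/2\le f(t)\le2\max_Kv_\Omega\}$ is a compact subset of $(0,\infty)$. We choose $\beta$ and $\theta$ as follows.

In case (a) there is $\gamma\in(0,1]$ such that $|f(s)-f(t)|\ge\gamma\min\{|s-t|,1\}$ for $t\in J$ and $s\ge0$. Take $\beta(\tau)=\gamma\min\{\tau,1\}$. Then
\[
\int_0^M\frac{d\tau}{\Theta(\tau)}\le\frac{\pi\delta}{\sqrt\gamma}+\frac{4\eps}\gamma\log M,
\]
so \eqref{width} holds with $\theta=C\delta$. In case (b) take $\beta\equiv\delta_1$. The integral is now $\frac{2\eps}{\delta_1}\log(1+\frac{\delta_1M}{2\eps})$, so \eqref{width} holds with $\theta=C\delta_1$. In both cases
\begin{equation}\label{fbeta}
|f(s)-f(t)|\ge\beta(|s-t|)-\beta(0)\qquad\text{for }t\in J,\ s\ge0 .
\end{equation}

Fix $x_0\in K$. Put $\lambda_+=v_{\omega_-}(x_0)+\delta$ and $\lambda_-=v_{\omega_+}(x_0)-\delta$, and choose $t_\pm$ with
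\[
f(t_\pm)=\lambda_\pm\pm(3\delta+\beta(0)).
\]
By \eqref{dom},
\begin{equation}\label{tpm}
|f(t_\pm)-v_\Omega(x_0)|\le C\theta,
\end{equation}
and so $t_\pm\in J$ for small $\eps$.

We apply Lemma \ref{key} twice. First take $U=u_p-t_+$ and the first pair in \eqref{pairs}, with $\lambda=\lambda_+$. Here $[d<\theta]\subset\Omega_\theta$, where $U\le M$ by \eqref{sup}. Then take $U=t_--u_p$ and the second pair, with $\lambda=\lambda_-$. Here $U\le t_-\le M$, and $[U>0]\Subset\Omega$ because $u_p$ blows up at the boundary. In both cases the differential inequality follows from \eqref{fbeta}.

In both cases Corollary \ref{lip} gives $B_{c\delta}(x_0)\subset E$. In this ball $U$ and $\Delta_pU$ are bounded independently of $p$. Lemma \ref{DG}, applied to $U-C\delta$, yields
\[
U(x_0)\le C\delta+C\delta^{-2}(\eps^{2N})^{1/N}\le C\delta .
\]
Thus $t_--C\delta\le u_p(x_0)\le t_++C\delta$. Together with \eqref{tpm}, this proves (a) and (b).
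\end{proof}

\subsection{Optimality}

\begin{proposition}\label{sharp}
Let $\Omega$ be the convex domain of Example \ref{cone}.
\begin{itemize}
\item[(a)] For $f(s)=s$ there are a ball $B\Subset\Omega$ and $c>0$ such that $\|u_p-v_\Omega\|_{L^\infty(B)}\ge c\delta$ for all $p$ close to $1$.
\item[(b)] There are a Lipschitz function $f$ satisfying $(F_2)$, a ball $B\Subset\Omega$ and $c>0$ such that $\|f(u_p)-v_\Omega\|_{L^\infty(B)}\ge c\delta_1$ for all $p$ close to $1$.
\end{itemize}
\end{proposition}

\begin{proof}
Given $\lambda\ge\lambda_0$, let $x_0$ be the point of the axis with $V(x_0)=\lambda$, and fix $B=B_R(x_0)\Subset\Omega$. For a small $\ell\ge\eps$ put
\[
Q=\ell\,|x-x_0|^2/R^2,\qquad Y=V-\lambda-Q .
\]
Since $\Delta_1V=V$ and $\nabla V\neq0$, we have $\Delta_1Y=V+O(\ell)$ in $B$. So, if $\Psi'>0$ and $\Psi''\ge0$,
\begin{equation}\label{sub}
\Delta_p\Psi(Y)\ge\big(\Psi'(Y)|\nabla Y|\big)^\eps\Big(\lambda-C_0\ell+c_0\eps\frac{\Psi''(Y)}{\Psi'(Y)}\Big)\qquad\text{in }B\cap[|Y|<\ell],
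\end{equation}
with $C_0,c_0>0$ depending only on $V$ and $B$.

(a) Take $\lambda=\lambda_0$, $\ell=\kappa\delta$ and $D=B\cap[|Y|<\ell]$, and let
\[
\varphi=\lambda+\frac\ell4+\Psi(Y),\qquad\Psi(y)=\frac y2+\frac{y^2}{8\ell}.
\]
In $D$ we have $\frac14\le\Psi'\le\frac34$ and $\eps\Psi''/\Psi'\ge\ell/(3\kappa^2)$. For a small fixed $\kappa$ and all small $\eps$, \eqref{sub} gives $\Delta_p\varphi\ge\lambda+\ell\ge\varphi$ in $D$. Moreover
\[
v_\Omega-\lambda-\Psi(Y)=(Y+Q)^+-\Psi(Y)\ge\tfrac38\max\{|Y|,Q\}\qquad\text{in }\overline D,
\]
and the last term equals $3\ell/8$ on $\partial D$. Suppose that $|u_p-v_\Omega|<\ell/8$ in $\overline B$. Then $\varphi\le u_p$ on $\partial D$, hence in $D$. This gives $u_p(x_0)\ge v_\Omega(x_0)+\ell/4$, a contradiction.

(b) Take $\lambda>\lambda_0$, with $R$ so small that $v_\Omega=V$ in $B$. Let $f(s)=\min\{s,\max\{\lambda,s-1\}\}$, which equals $\lambda$ on $[\lambda,\lambda+1]$. Put
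\[
\ell=\Big(\frac{c_0}{2C_0}\Big)^{1/2}\delta_1,\qquad b=\frac{C_0\ell}{c_0\eps},\qquad\text{so that }e^{-b\ell}=\delta .
\]
In $D=B\cap[-3\ell/4<Y<\ell/4]$ consider $\varphi=\lambda-\ell-\delta+e^{b(Y-\ell/4)}$. There $|\nabla\varphi|\ge b\delta|\nabla Y|\ge1$ for small $\eps$, and $\varphi\le\lambda+1$. So \eqref{sub} gives $\Delta_p\varphi\ge\lambda\ge f(\varphi)$.

Suppose that $|f(u_p)-V|<\ell/8$ in $\overline B$. Where $Y=-3\ell/4$ we have $u_p\ge f(u_p)\ge\lambda-\ell=\varphi$. On the rest of $\partial D$ we have $V\ge\lambda+\ell/4$, so $f(u_p)>\lambda$ and $u_p>\lambda+1\ge\varphi$. Hence $u_p\ge\varphi$ in $D$. Now take a point $x_1$ with $Y(x_1)=-\ell/4$ and $|x_1-x_0|\le C\ell$. For small $\eps$ we have $V(x_1)\le\lambda-\ell/8$, so $u_p(x_1)<\lambda$. But $\varphi(x_1)=\lambda-\ell-\delta+\eps^{1/4}>\lambda$, a contradiction.
\end{proof}

We conclude by showing that Theorem \ref{stab} admits no rate at all.

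\begin{example}\label{norate}
Let $f(s)=s$, and let $R(\eps)>0$ be any function tending to $0$ as $\eps\to0$. We construct $\Omega$ and $x_0\in\Omega$ such that
\[
\limsup_{p\to1^+}\frac{u_p(x_0)-v_\Omega(x_0)}{R(p-1)}=+\infty .
\]
Let $B=B_1$ and $|x_0|=3/4$, and let $Q_j\subset B_{1/2}$ be closed cubes shrinking to the origin. By the isoperimetric inequality, $h(B\setminus Q_j)=N+3\eta_j$ with $\eta_j>0$. By Theorem \ref{stab} there are $p_j\to1^+$ such that $R(p_j-1)\le\eta_j/j$ and, for $p=p_j$, every solution of \eqref{Pp} in $B\setminus Q_j$ exceeds $N+2\eta_j$ at $x_0$.

Fix $j$ and $p=p_j$. Let $S\subset(0,1)^N$ be compact, with Hausdorff dimension strictly between $N-p$ and $N-1$. Then $S$ has positive $p$-capacity. Divide $Q_j$ into $n^N$ equal cubes, place a scaled copy of $S$ in each, and call the union $S_n$. The Poincar\'e inequality for functions vanishing on a set of positive capacity \cite{Maz} gives
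\[
\int_{Q_j}|w|^p\le C_jn^{-p}\int_B|\nabla w|^p\qquad\text{for }w\in W_0^{1,p}(B\setminus S_n).
\]
Let $U_n$ be the minimal solution of \eqref{Pp} in $B\setminus S_n$. By \eqref{energy}, the functions $(k-U_n)^+$ are bounded in $W^{1,p}_0(B)$ and tend to $0$ in $L^p(Q_j)$. With the interior estimates, this shows that a subsequence of $U_n$ converges locally uniformly in $B\setminus Q_j$ to a solution of \eqref{Pp} in that set. Hence $U_n(x_0)>N+\eta_j$ for some $n$. Let $Z_j$ be the corresponding set $S_n$.

The set $Z=\{0\}\cup\bigcup_jZ_j$ is compact and $\HH^{N-1}$-null. Let $\Omega=B\setminus Z$. Covering $Z$ by finitely many balls of small total perimeter, we see that $\PP(\Omega)=P(B)$. So $v_\Omega\equiv N$, with field $z(x)=x$. On the other hand, by comparison, any solution $u_{p_j}$ in $\Omega$ lies above the minimal one in $B\setminus Z_j$. Therefore $u_{p_j}(x_0)-v_\Omega(x_0)\ge\eta_j\ge jR(p_j-1)$.
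\end{example}

\begin{thebibliography}{99}

\bibitem{ACC} F. Alter, V. Caselles, A. Chambolle, A characterization of convex calibrable sets in $\R^N$, Math. Ann. 332 (2005), 329--366.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, Functions of Bounded Variation and Free Discontinuity Problems, Oxford University Press, 2000.

\bibitem{Anz} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, Ann. Mat. Pura Appl. 135 (1983), 293--318.

\bibitem{Bar} E. Barozzi, The curvature of a set with finite area, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 5 (1994), 149--159.

\bibitem{BGT} E. Barozzi, E. Gonzalez, I. Tamanini, The mean curvature of a set of finite perimeter, Proc. Amer. Math. Soc. 99 (1987), 313--316.

\bibitem{Caf} L. A. Caffarelli, A Harnack inequality approach to the regularity of free boundaries, Part I, Rev. Mat. Iberoam. 3 (1987), 139--162.

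\bibitem{CCN} V. Caselles, A. Chambolle, M. Novaga, Regularity for solutions of the total variation denoising problem, Rev. Mat. Iberoam. 27 (2011), 233--252.

\bibitem{DL} G. D\'iaz, R. Letelier, Explosive solutions of quasilinear elliptic equations: existence and uniqueness, Nonlinear Anal. 20 (1993), 97--125.

\bibitem{GPS} M. Gallo, F. Petitta, M. Squassina, Optimal power concavity of the variational mean curvature via singular $1$-Laplace problems, arXiv:2610.28321.

\bibitem{Ke} J. B. Keller, On solutions of $\Delta u=f(u)$, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{Kor} N. Korevaar, An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation, Proc. Sympos. Pure Math. 45, Part 2 (1986), 81--89.

\bibitem{Mat} J. Matero, Quasilinear elliptic equations with boundary blow-up, J. Anal. Math. 69 (1996), 229--247.

\bibitem{Maz} V. Maz'ya, Sobolev Spaces, 2nd ed., Springer, 2011.

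\bibitem{Mer} G. Mercier, Continuity results for TV-minimizers, arXiv:1605.09655.

\bibitem{MP} S. Moll, F. Petitta, Large solutions for the elliptic $1$-Laplacian with absorption, J. Anal. Math. 125 (2015), 113--138. Statements are numbered as in arXiv:1409.8465.

\bibitem{Os} R. Osserman, On the inequality $\Delta u\ge f(u)$, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{Por} A. Porretta, On the regularity of the total variation minimizers, arXiv:1909.01695.

\bibitem{Sch} T. Schmidt, Strict interior approximation of sets of finite perimeter and functions of bounded variation, Proc. Amer. Math. Soc. 143 (2015), 2069--2084.

\bibitem{SS} T. Schmidt, J. H. Sch\"utt, Variational mean curvatures for general $C^{1,\alpha}$ domains, arXiv:2610.24224.

\bibitem{Se1} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

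\bibitem{Se2} D. Serre, Compensated integrability. Applications to the Vlasov--Poisson equation and other models of mathematical physics, J. Math. Pures Appl. 127 (2019), 67--88.

\bibitem{Son} H. M. Soner, Optimal control with state-space constraint I, SIAM J. Control Optim. 24 (1986), 552--561.

\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier 15 (1965), 189--258.

\bibitem{Tol} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984), 126--150.

\end{thebibliography}

\end{document}
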